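\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.2cm,right=2.2cm,top=2.6cm,bottom=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the density formulas for reflected Brownian motion in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a planar Brownian motion with normal reflection in a wedge of angle $\alpha\in(0,2\pi)$. Its density is a series of modified Bessel functions, and for $\alpha=\pi/m$ it is also a finite sum of Gaussian densities. We prove both formulas, for every starting point, from one family of bounded martingales. The tools are It\^o's formula, the Gamma integral, and the uniqueness of Laplace transforms and of Fourier coefficients.
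\end{abstract}

\section{Introduction}

The aim of this note is to give an elementary proof of the formulas for the density of a Brownian motion $X$ which is normally reflected in a planar wedge of angle $\alpha$. They form Theorem 3 of Bras and Kohatsu-Higa \cite{BK}, which is restated as Theorem \ref{thm:main} below.

The proof consists in choosing good test functions. In polar coordinates, these are
$$
r^{\nu}\cos(\nu\theta)\,e^{-r^2/(2s)},\qquad \nu\in\{0,\pi/\alpha,2\pi/\alpha,\ldots\},\quad s>0.
$$
After multiplication by $s^{-1-\nu}$ they solve the heat equation with Neumann conditions, so It\^o's formula gives their expectations at $X_t$ in closed form. These expectations determine the law of $X_t$. It then suffices to integrate the test functions against each proposed density. For the Bessel series this is a Gamma integral, which cancels the Gamma function in the definition of $I_\nu$.

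The series itself is classical in heat conduction, see \cite[page 379]{CJ} and \cite[Lemma 4.2]{MS}. In \cite{BK} it is inferred from the method of images for $\alpha=\pi/m$, and then shown to be the fundamental solution for every angle by adapting the argument of Ba\~nuelos and Smits \cite{BS} for the killed process. This requires existence and uniqueness theory for the parabolic problem and estimates on eigenfunctions. A direct verification of the initial condition takes up the supplementary material of \cite{BK}.

We know of two shorter routes. The first is the functional calculus on cones of Cheeger and Taylor \cite{CT}, of which \cite[Section 2]{HZ} is a concise account. It rests on the inversion theorem for the Hankel transform and on Weber's second exponential integral. To obtain Theorem \ref{thm:main} in this way, one must also identify the self-adjoint operator selected at the vertex with the generator of $X$.

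The second route, which is the closest to ours, is the skew-product decomposition. Demni \cite{Dem} carries it out for radial Dunkl processes in dihedral wedges. One writes the angle as a time-changed diffusion which is independent of the radius, expands the law of this diffusion in eigenfunctions, and averages over the clock with Yor's formula \cite{Yor}. That formula in turn comes from the Girsanov relation between Bessel processes and from their transition densities. Our test functions treat the radius and the angle at once, and none of these steps is then needed. Nor do we differentiate the series, study it as $t\to0$, or use any property of $I_\nu$ beyond its definition.

The ingredients are old, and our contribution is only the way in which they are combined. The test functions are Appell transforms \cite{App} of homogeneous harmonic functions. For integer $\nu$, their evolution under the heat flow is a form of the Hecke--Bochner identity \cite[Chapter IV]{SW}. The radial part of the argument follows the usual computation of the law of a squared Bessel process from its Laplace transform \cite[Chapter XI, \S 1]{RY}, and the integral in Lemma \ref{lem:bessel} is a version of Weber's first exponential integral \cite[\S 13.3]{Wat}. Lemma \ref{lem:vertex} is known \cite{VW}, and we prove it by the classical logarithmic martingale. For $\alpha=\pi/m$, Demni and L\'epingle \cite{DL} have a pathwise version of the formula of images, obtained from a Tanaka formula. None of these results is assumed below.

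\medskip

Sections \ref{sec:notations} and \ref{sec:setting} fix the notation and the geometry. Section \ref{sec:density} states the theorem and the characterization of the law of $X_t$ from which it follows. Appendix \ref{app:A} contains two short lemmas and Appendix \ref{app:B} completes the proof. Appendix \ref{app:C}, which is not needed for the theorem, extends the argument to cones in higher dimensions.

\section{Notations}
\label{sec:notations}

We write $|\cdot|$ for the Euclidean norm and use the convention $0^0=1$. For $\nu,z\ge0$, the modified Bessel function of the first kind is
\begin{equation}
\label{eq:I}
I_\nu(z)=\sum_{k=0}^\infty\frac{(z/2)^{\nu+2k}}{k!\,\Gamma(\nu+k+1)}.
\end{equation}
Under $\mathbb{P}^x$, the process $W$ is a standard planar Brownian motion started at $x$, relative to a filtration satisfying the usual conditions. The corresponding expectation is $\mathbb{E}^x$.

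The time $t>0$ and the starting point $x$ are arbitrary and fixed. The polar coordinates of $x$ are $(r_0,\theta_0)$ and those of a generic point $y$ are $(r,\theta)$, the origin being given the angle $0$. For $s>0$ and $\nu,r\ge0$ we set
\begin{equation}
\label{eq:gq}
g_\nu(s,r):=s^{-1-\nu}\,r^\nu e^{-\frac{r^2}{2s}},\qquad
q_\nu(r):=\frac rt\,e^{-\frac{r^2+r_0^2}{2t}}I_\nu\Big(\frac{rr_0}{t}\Big).
\end{equation}

\section{Setting of the problem}
\label{sec:setting}

For $\alpha\in(0,2\pi)$, consider the closed wedge
$$
\mathcal{D}:=\{(r\cos\theta,r\sin\theta):\ r\ge0,\ 0\le\theta\le\alpha\}.
$$
At a boundary point $y\neq0$, the inward unit normal is denoted by $\mathbf{n}(y)$. The meaning given to $\mathbf{n}$ at the vertex will play no role.

When $\alpha=\pi/m$ for an integer $m\ge1$, the plane is tiled by the wedges $\mathcal{D}_k:=\{k\alpha\le\theta\le(k+1)\alpha\}$, $0\le k\le 2m-1$. Let $T_k:\mathcal{D}\to\mathcal{D}_k$ be the isometry which keeps the radius and replaces the angle $\theta$ by
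\begin{equation}
\label{eq:Tk}
\vartheta_k:=k\alpha+\theta\quad(k\text{ even}),\qquad
\vartheta_k:=(k+1)\alpha-\theta\quad(k\text{ odd}).
\end{equation}

\section{Formulas for the density of the reflected process}
\label{sec:density}

\begin{definition}
\label{def:X}
A normally reflected Brownian motion started at $x\in\mathcal{D}$ is a process $X=W+L$ with values in $\mathcal{D}$, where $L$ is continuous, adapted, locally of bounded variation, and
$$
L_a=\int_0^a\mathbf{n}(X_v)\mathbf{1}_{\{X_v\in\partial\mathcal{D}\}}\,d|L|_v,\qquad a\ge0.
$$
\end{definition}

This is the definition used in \cite{BK}. For the construction of the process, see \cite{VW,Wil}. What follows applies to any process satisfying the definition, and uses neither uniqueness nor the Markov property.

\begin{theorem}[Reflected case]
\label{thm:main}
Let $t>0$ and $x\in\mathcal{D}$. If $\alpha=\pi/m$ for an integer $m\ge1$, then on $\mathcal{D}$
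\begin{equation}
\label{eq:images}
\mathbb{P}^x(X_t\in dy)=\frac1{2\pi t}\sum_{k=0}^{2m-1}e^{-\frac{|x-T_ky|^2}{2t}}\,dy.
\end{equation}
For every $\alpha\in(0,2\pi)$, we have on $\mathcal{D}$
\begin{equation}
\label{eq:series}
\mathbb{P}^x(X_t\in dy)=\frac{2r}{t\alpha}e^{-\frac{r^2+r_0^2}{2t}}
\left(\frac12I_0\Big(\frac{rr_0}{t}\Big)+\sum_{n=1}^\infty I_{n\pi/\alpha}\Big(\frac{rr_0}{t}\Big)\cos\Big(\frac{n\pi\theta}{\alpha}\Big)\cos\Big(\frac{n\pi\theta_0}{\alpha}\Big)\right)dr\,d\theta.
\end{equation}
\end{theorem}

Both formulas come from the next proposition. For integers $n\ge0$, define
$$
\nu_n:=\frac{n\pi}{\alpha},\qquad u_n(s,y):=g_{\nu_n}(s,r)\cos(\nu_n\theta),\qquad s>0,\ y\in\mathcal{D}.
$$
These functions are continuous, also at the vertex, and each is bounded when $s$ ranges over a compact subset of $(0,\infty)$.

\begin{proposition}
\label{prop:char}
The law of $X_t$ under $\mathbb{P}^x$ is the only finite signed measure $\mu$ on $\mathcal{D}$ such that
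\begin{equation}
\label{eq:char}
\int_{\mathcal{D}}u_n(s,y)\,\mu(dy)=u_n(s+t,x)\qquad\text{for all }n\ge0\text{ and }s>0.
\end{equation}
\end{proposition}

Since signed measures are allowed, we do not have to check beforehand that the series in \eqref{eq:series} is non-negative or has mass one. The proposition and the theorem are proved in Appendix \ref{app:B}.

\appendix

\section{Appendix: Auxiliary lemmas}
\label{app:A}

The first lemma lets us apply It\^o's formula to functions which are not smooth at the vertex.

\begin{lemma}
\label{lem:vertex}
For every $x\in\mathcal{D}$, almost surely $X_a\neq0$ for all $a>0$.
\end{lemma}

\begin{proof}
The sides of $\mathcal{D}$ are rays from the origin, so $X_a\cdot dL_a=0$; this is trivially true at the vertex as well. Hence $L$ does not contribute to It\^o's formula for a radial function.

Let $0<\eta<\delta<K$ with $K>|x|$, and let $\sigma_\delta:=\inf\{a\ge0:|X_a|\ge\delta\}$. Stopping the local martingale $|X_a|^2-2a$ gives $2\,\mathbb{E}^x[\sigma_\delta]\le\delta^2$. Thus $\sigma_\delta$ is finite and decreases to $0$ with $\delta$, almost surely.

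The function $\log(K/|y|)$ is radial and harmonic. So $\log(K/|X_a|)$, started at time $\sigma_\delta$ and stopped when $|X|$ leaves $(\eta,K)$, is a bounded non-negative martingale with initial value at most $\log(K/\delta)$. The probability that $|X|$ leaves this interval at $\eta$ is therefore at most $\log(K/\delta)/\log(K/\eta)$. Letting $\eta\to0$ and then $K\to\infty$, we see that almost surely $X$ does not visit $0$ after $\sigma_\delta$. Finally let $\delta\to0$.
\end{proof}

The second lemma contains all that we need about Bessel functions.

\begin{lemma}
\label{lem:bessel}
For $\nu,z\ge0$ we have $0\le I_\nu(z)\le2^{-\nu}e^{5z/4}$. Moreover, for $s>0$,
\begin{equation}
\label{eq:gamma}
\int_0^\infty g_\nu(s,r)\,q_\nu(r)\,dr=g_\nu(s+t,r_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma(\nu+k+1)\ge\int_z^\infty v^{\nu+k}e^{-v}dv\ge z^{\nu+k}e^{-z}$, the $k$-th term of \eqref{eq:I} is at most $2^{-\nu}e^z(z/4)^k/k!$. Summing over $k$ gives the bound.

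Let $c:=st/(s+t)$, so that $1/c=1/s+1/t$. We integrate the non-negative series \eqref{eq:I} term by term, using $\int_0^\infty r^{2b+1}e^{-r^2/(2c)}dr=c\,(2c)^b\,\Gamma(b+1)$ with $b=\nu+k$:
$$
\int_0^\infty r^\nu e^{-\frac{r^2}{2s}}q_\nu(r)\,dr
=\frac ct\,e^{-\frac{r_0^2}{2t}}\sum_{k=0}^\infty\frac{(2c)^{\nu+k}}{k!}\Big(\frac{r_0}{2t}\Big)^{\nu+2k}
=\Big(\frac ct\Big)^{1+\nu}r_0^\nu\,e^{-\frac{r_0^2}{2t}\left(1-\frac ct\right)}.
$$
As $c/t=s/(s+t)$, multiplying by $s^{-1-\nu}$ gives \eqref{eq:gamma}.
\end{proof}

\section{Proofs in Section \ref{sec:density}}
\label{app:B}

\begin{proof}[Proof of Proposition \ref{prop:char}]
{\it Step 1: The law of $X_t$ satisfies \eqref{eq:char}.}
Fix $n$ and write $\nu=\nu_n$. Then $u_n=s^{-1-\nu}h\,e^{-r^2/(2s)}$, where $h:=r^\nu\cos(\nu\theta)$ is the real part of a branch of $z^\nu$. Since $\alpha<2\pi$, this branch is holomorphic on an open set containing $\mathcal{D}\setminus\{0\}$. On that set $\Delta h=0$ and $y\cdot\nabla h=\nu h$, so the product rule gives
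\begin{equation}
\label{eq:heat}
\frac12\Delta u_n=\Big(\frac{r^2}{2s^2}-\frac{1+\nu}{s}\Big)u_n=\partial_su_n.
\end{equation}
On $\partial\mathcal{D}\setminus\{0\}$ we have $\nabla u_n\cdot\mathbf{n}=\pm r^{-1}\partial_\theta u_n=0$, because $\sin(\nu\theta)$ vanishes at $\theta=0$ and at $\theta=\alpha$.

Let $0<\varepsilon<t$. By Lemma \ref{lem:vertex}, It\^o's formula applies to $u_n(s+t-a,X_a)$ for $a\in[\varepsilon,t]$. The drift vanishes by \eqref{eq:heat}, and the $dL$ term vanishes by the boundary condition. This process is thus a bounded local martingale, hence a martingale. By bounded convergence,
$$
\mathbb{E}^x[u_n(s,X_t)]=\mathbb{E}^x[u_n(s+t-\varepsilon,X_\varepsilon)]\underset{\varepsilon\to0}{\longrightarrow}u_n(s+t,x).
$$

{\it Step 2: Uniqueness.}
Let $\rho$ be the difference of two solutions of \eqref{eq:char}, and define finite signed measures on $[0,\infty)$ by $\rho_n(A):=\int_{\{r\in A\}}\cos(\nu_n\theta)\,d\rho$. Then
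$$
\int_{[0,\infty)}e^{-\frac{r^2}{2s}}\,r^{\nu_n}\rho_n(dr)=0\qquad\text{for all }s>0.
$$
This is a Laplace transform in the variable $r^2$, so $r^{\nu_n}\rho_n(dr)=0$. Taking $n=0$ shows that $\rho$ has no mass at the vertex. For a Borel set $A\subset(0,\infty)$ we get $\rho_n(A)=0$ for all $n$. In other words, the measure $B\mapsto\rho(r\in A,\ \theta\in B)$ on $[0,\alpha]$ annihilates every $\cos(n\pi\theta/\alpha)$. These functions span a dense subspace of $C([0,\alpha])$ by Fej\'er's theorem, so this measure is zero. Hence $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, formula \eqref{eq:images}]
Let $\phi:\mathbb{R}^2\to\mathcal{D}$ be the folding map, equal to $T_k^{-1}$ on $\mathcal{D}_k$. The right-hand side of \eqref{eq:images} is the law of $\phi(W_t)$. Here $\nu_n=nm$, and \eqref{eq:Tk} gives $\cos(nm\vartheta_k)=\cos(nm\theta)$. Identifying $\mathbb{R}^2$ with $\mathbb{C}$, we therefore have
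$$
u_n(s,\phi(z))=s^{-1-nm}\,\mathrm{Re}(z^{nm})\,e^{-\frac{|z|^2}{2s}},\qquad z\in\mathbb{C}.
$$
This function is smooth and satisfies \eqref{eq:heat} on the whole plane. By It\^o's formula, $u_n(s+t-a,\phi(W_a))$, $a\in[0,t]$, is a bounded martingale. Since $\phi(x)=x$, the law of $\phi(W_t)$ satisfies \eqref{eq:char}, and it is the law of $X_t$ by Proposition \ref{prop:char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, formula \eqref{eq:series}]
With $c_0:=1/\alpha$ and $c_j:=2/\alpha$ for $j\ge1$, the right-hand side of \eqref{eq:series} is
$$
\mu(dy):=\sum_{j=0}^\infty c_j\,q_{\nu_j}(r)\cos(\nu_j\theta)\cos(\nu_j\theta_0)\,dr\,d\theta.
$$
By Lemma \ref{lem:bessel}, $0\le q_{\nu_j}(r)\le2^{-j\pi/\alpha}\,\frac rt\exp\big(-\frac{r^2}{2t}+\frac{5rr_0}{4t}\big)$. The series therefore converges absolutely, both pointwise and in $L^1(dr\,d\theta)$. So $\mu$ is a finite signed measure, and bounded functions can be integrated against it term by term. Now $c_j\int_0^\alpha\cos(\nu_j\theta)\cos(\nu_n\theta)\,d\theta$ equals $1$ if $j=n$ and $0$ otherwise. Together with \eqref{eq:gamma}, this gives
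$$
\int_{\mathcal{D}}u_n(s,y)\,\mu(dy)=\cos(\nu_n\theta_0)\int_0^\infty g_{\nu_n}(s,r)\,q_{\nu_n}(r)\,dr=u_n(s+t,x).
$$
By Proposition \ref{prop:char}, $\mu$ is the law of $X_t$.
\end{proof}

\section{Higher dimensions}
\label{app:C}

Appendix B of \cite{BK} also treats cones in $\mathbb{R}^d$. Our argument covers them once the cosines are replaced by the eigenfunctions of the cross-section.

Let $d\ge3$ and $\kappa:=d/2-1$. Let $D\subset\mathbb{S}^{d-1}$ be the closure of a connected open set with smooth boundary, and take $\mathcal{D}:=\{r\theta:r\ge0,\ \theta\in D\}$ in Definition \ref{def:X}. We use the following classical facts about the Neumann Laplacian of $D$ (see \cite{Cha,Gri}). It has an orthonormal basis of real eigenfunctions $m_n\in C^\infty(D)$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ such that $\lambda_n\sim Cn^{2/(d-1)}$, and $\|m_n\|_\infty$ grows at most polynomially in $n$. Its heat semigroup is strongly continuous on $C(D)$. The eigenfunction expansion of this semigroup converges uniformly at positive times, so the $m_n$ span a dense subspace of $C(D)$.

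\begin{proposition}
Let $\nu_n:=\sqrt{\lambda_n+\kappa^2}$ and $x=r_0\theta_0\in\mathcal{D}$ with $r_0>0$. Then, writing $y=r\theta$ and $d\theta$ for the surface measure,
\begin{equation}
\label{eq:cone}
\mathbb{P}^x(X_t\in dy)=\Big(\frac r{r_0}\Big)^{\kappa}\sum_{n=0}^\infty q_{\nu_n}(r)\,m_n(\theta)\,m_n(\theta_0)\,dr\,d\theta.
\end{equation}
\end{proposition}

\begin{proof}
We still have $X_a\cdot dL_a=0$. Lemma \ref{lem:vertex} holds with the local martingales $|X_a|^2-(2\kappa+2)a$ and $|X_a|^{-2\kappa}$, the bound on the probability of reaching $\eta$ becoming $(\eta/\delta)^{2\kappa}$.

Set $u_n(s,y):=r^{-\kappa}g_{\nu_n}(s,r)\,m_n(\theta)$. The function $h:=r^{\nu_n-\kappa}m_n(\theta)$ is continuous on $\mathcal{D}$. Away from the vertex it is harmonic, has zero normal derivative and satisfies $y\cdot\nabla h=(\nu_n-\kappa)h$. Since $d/2+\nu_n-\kappa=1+\nu_n$, equation \eqref{eq:heat} is unchanged. Both steps of the proof of Proposition \ref{prop:char} then apply, with $m_n(\theta)$ in place of $\cos(\nu_n\theta)$.

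Finally $\sum_n2^{-\nu_n}\|m_n\|_\infty^2<\infty$, so by Lemma \ref{lem:bessel} the series in \eqref{eq:cone} converges absolutely in $L^1$. By orthonormality and \eqref{eq:gamma}, its integral against $u_n(s,\cdot)$ is $r_0^{-\kappa}g_{\nu_n}(s+t,r_0)\,m_n(\theta_0)=u_n(s+t,x)$.
\end{proof}

\end{document}
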